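\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\fl}{{\rm fl}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}

\begin{document}
\title[Simplex quotients of convex polytopes]
{Simplex quotients of convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textit{Key words and phrases}.
Convex polytope, quotient, $0/1$-polytope, flag, toric
$g$-polynomial, binomial transform, triangulation.}

\begin{abstract}
Perles conjectured that every convex polytope of large enough
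dimension has a $k$-dimensional simplex as a quotient. This is known
for $k \le 3$. This paper proves the conjecture for every $k$ for all
$0/1$-polytopes, for all rational polytopes with coordinates of
subexponential size and for all polytopes with subexponentially many
vertices or facets. For instance, a $d$-polytope with $N$ vertices has
a simplex quotient of dimension $\Omega(\sqrt{d/\log N})$. The proof
uses a transform on the face lattice of an arbitrary polytope which, for
the simplex, reduces to the binomial transform behind the
$\gamma$-expansion of binomial Eulerian polynomials. The
conjecture remains open for unrestricted polytopes.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Every interval $[E,F]$ in the face lattice of a convex polytope $P$,
with $E \ne F$, is the face lattice of a polytope $F/E$ of dimension
$\dim(F) - \dim(E) - 1$. These polytopes are the \emph{quotients} of
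$P$; they include its faces and its vertex figures (for undefined
terminology, see Section~\ref{sec:pre} and~\cite{Zie95}). By Euler's
formula, every 3-polytope has a triangular facet or a triangular vertex
figure. The following conjecture (see~\cite{Ka90, MKK00}) predicts that
simplices of every dimension are unavoidable in this sense.

\begin{conjecture} \label{conj:perles} {\rm (Perles)}
For every $k$, every polytope of sufficiently large dimension has a
quotient which is a $k$-dimensional simplex.
\end{conjecture}

The case $k=3$ was settled by Meisinger, Kleinschmidt and
Kalai~\cite{MKK00}. They showed, by a computer-aided combination of
linear inequalities for flag numbers, that dimension nine suffices. To
our knowledge, all cases $k \ge 4$ are open. The companion problem on
unavoidable faces goes back to Kalai~\cite{Ka90}. De Loera, Fang, Guo,
Lu and Zheng~\cite{DFGLZ26} recently proved Kalai's cube--simplex
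conjecture for simple polytopes and showed that every polytope of
dimension at least 15 has a 3-face with at most 13 facets. A result
closer in form to ours is that of Blind and Blind~\cite{BB90}: a
$d$-polytope without triangular faces has at least $2^d$ vertices.

This paper proves Conjecture~\ref{conj:perles}, for all $k$, for every
polytope which is not exponentially complicated in its dimension.

\begin{theorem} \label{thm:mainA}
Let $k \ge 2$ and let $P \subseteq \RR^d$ be a $d$-polytope. Each of
the following conditions implies that some quotient of $P$ is a
$k$-dimensional simplex.

\begin{itemize}
\item[{\rm (a)}]
$P$ has $N$ vertices, or $N$ facets, and $d > 72 k^2 \ln N$.

\item[{\rm (b)}]
Every vertex of $P$ has the form $p/q$, where the entries of $p$ and
the number $q > 0$ are integers of absolute value at most $M$, and
$d > 144 k^2 \ln ((d+1)^2 M)$.

\item[{\rm (c)}]
$P$ is defined by linear inequalities whose coefficients and constant
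terms are integers of absolute value at most $M$, and
$d > 144 k^2 \ln ((d+1)^2 M)$.
\end{itemize}
\end{theorem}

Every $d$-dimensional $0/1$-polytope is affinely isomorphic, by a
coordinate projection, to a $0/1$-polytope in $\RR^d$. Thus, part (b)
has the following consequence.

\begin{corollary} \label{cor:01}
Conjecture~\ref{conj:perles} holds for $0/1$-polytopes. More precisely,
for $k \ge 2$, every $0/1$-polytope of dimension $d > 288 k^2 \ln(d+1)$
has a $k$-dimensional simplex as a quotient.
\end{corollary}

We do not prove Conjecture~\ref{conj:perles} for arbitrary polytopes.
However, Theorem~\ref{thm:mainA} rests on a statement which assumes
nothing about the size of $P$. Let $\fl(P)$ be the number of complete
flags of faces of $P$ and let $g(P,t)$ be its toric $g$-polynomial.
Every $d$-polytope satisfies $\fl(P) \le (d+1)! \, g(P,1)$, with equality
for the simplex (see Lemma~\ref{lem:sigma}). In the absence of simplex
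quotients, the factorial can be replaced by an exponential.

\begin{theorem} \label{thm:mainB}
Let $k \ge 2$. If no quotient of the $d$-polytope $P$ is a
$k$-dimensional simplex, then
\[ \fl(P) \ \le \ (70 k^2)^{d+1} \, g(P,1). \]
\end{theorem}

The method is related to the work of Athanasiadis~\cite{Ath20} on binomial
Eulerian polynomials. There, a triangulation $\Gamma$ of a simplex $2^V$
is completed to a sphere $\Delta(\Gamma)$, introduced in~\cite{Ath12},
whose $h$-polynomial is
\begin{equation} \label{eq:ath}
\sum_{F \subseteq V} t^{|V|-|F|} \, h(\Gamma_F,t) \ = \
\sum_{F \subseteq V} (1+t)^{|V|-|F|} \, \ell_F(\Gamma_F,t).
\end{equation}
Here $\ell_F(\Gamma_F,t)$ is the local $h$-polynomial of the
restriction of $\Gamma$ to $F$. The point of this identity is that two
binomial transforms, with weights $1$ and $t$, merge into one which
involves only the variables of the $\gamma$-expansion
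\cite[Lemma~3.1]{Ath20}. We show that this persists when the simplex is
replaced by any polytope. The merged transform then acquires further
terms, which come from the quotients that are not simplices. These terms
have a definite sign, and they enter negatively in the variance of a
distribution defined by toric $g$-vectors. Since a variance is
nonnegative, they cannot be too abundant. The use of convolutions of
toric $g$-numbers to find unavoidable quotients is due to
Kalai~\cite{Ka88, Ka90}.

The paper is organized as follows. Section~\ref{sec:pre} fixes notation
and states the two results on toric $g$-polynomials on which we rely.
Section~\ref{sec:binom} constructs the binomial transform of a polytope.
Section~\ref{sec:mom} deduces the variance inequality and
Section~\ref{sec:mainB} uses it to prove Theorem~\ref{thm:mainB}.
Section~\ref{sec:trian} derives Theorem~\ref{thm:mainA} by counting
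simplices in pulling triangulations and isolates what is missing for
the full conjecture.

\section{Preliminaries}
\label{sec:pre}

Throughout the paper, $P$ is a $d$-polytope and $n = d+1$. The empty
set and $P$ itself count as faces.

\medskip
\noindent
\textbf{The incidence algebra.}
The \emph{rank} of a face $F$ is $\rho(F) = \dim(F) + 1$. For faces
$E \subseteq F$ we set $\rho(E,F) = \rho(F) - \rho(E)$, and we write
$E \lessdot F$ if this number equals one. We denote by $\fl(E,F)$ the
number of maximal chains of the interval $[E,F]$, so that $\fl(P) =
\fl(\varnothing,P)$. For $0 \le r \le \rho(E,F)$ we have
\begin{equation} \label{eq:flags}
\fl(E,F) \ = \sum_{E \subseteq G \subseteq F, \ \rho(E,G) = r}
\fl(E,G) \, \fl(G,F).
\end{equation}

The incidence algebra of $P$ consists of the functions on pairs of faces
$E \subseteq F$, with values in $\RR$ or in a polynomial ring over $\RR$.
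Its product is
\[ (\alpha\beta)(E,F) \ = \sum_{E \subseteq G \subseteq F}
   \alpha(E,G) \, \beta(G,F) \]
and its identity is denoted by $\delta$. Inequalities between its
elements are meant entrywise. We let $C(E,F) = 1$ if $E \lessdot F$ and
$C(E,F) = 0$ otherwise. The entry of $\exp(zC)$ at an interval $[E,F]$
of rank $r$ is then $\fl(E,F) z^r / r!$.

\medskip
\noindent
\textbf{Toric $g$-polynomials.}
The polynomials $g(E,F;t) = \sum_i g_i(E,F) t^i$ of Stanley~\cite{Sta87,
Sta92} are determined by the conditions that $g(E,E;t) = 1$, that
$g(E,F;t)$ has degree less than $\rho(E,F)/2$ for $E \ne F$ and that
\begin{equation} \label{eq:defg}
t^{\rho(E,F)} g(E,F;1/t) \ = \sum_{E \subseteq G \subseteq F}
g(E,G;t) \, (t-1)^{\rho(G,F)}.
\end{equation}
We set $g(P,t) = g(\varnothing,P;t)$ and
\[ \sigma(E,F) \ := \ g(E,F;1). \]
One has $g_0(E,F) = 1$. For $\rho(E,F) \ge 3$, the coefficient $g_1(E,F)$
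is the number of vertices of $F/E$ minus $\rho(E,F)$. In particular, it
is positive if $F/E$ is not a simplex.

\begin{theorem} \label{thm:karu}
For every polytope $P$:

\begin{itemize}
\item[{\rm (a)}] {\rm (Karu~\cite{Kar04})}
all numbers $g_i(E,F)$ are nonnegative,

\item[{\rm (b)}] {\rm (\cite{BBFK02, BL03, Kar04})}
every triangulation of $P$ has at least $g(P,1)$ maximal simplices.
\end{itemize}
\end{theorem}

For rational polytopes, part (b) goes back to Bayer~\cite{Bay93} and
Stanley~\cite{Sta92}. In general, it follows from the decomposition
theorem of \cite{BBFK02, BL03}. Indeed, the equivariant intersection
cohomology of the cone over $P$ is a free module over the ring of
polynomial functions on $\RR^n$, of rank $g(P,1)$ by~\cite{Kar04}. It is
a direct summand of the face ring of the triangulation, whose rank is the
number of maximal simplices.

\section{The binomial transform of a polytope}
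\label{sec:binom}

This section constructs an analogue for $P$ of the transforms in
Equation~(\ref{eq:ath}).
We define elements $\bg(x,y)$ and $T(X)$ of the incidence algebra by
\[ \bg(x,y)(E,F) \ = \ \sum_i g_i(E,F) \, x^{\rho(E,F)-i} y^i \]
and
\[ T(X)(E,F) \ = \ \begin{cases}
   (l+1) \, g_l(E,F) \, X^l, & \text{if $\rho(E,F) = 2l+1$} \\
   0, & \text{if $\rho(E,F)$ is even.} \end{cases} \]
Note that $T(0) = C$. By Theorem~\ref{thm:karu} (a), $T(X)$ and its
derivative $T'(X)$ are nonnegative for $X \ge 0$.

The next lemma restates an identity of Kalai, recorded in~\cite{Br06},
which extends McMullen's formula for the sum of the $h$-vectors of the
vertex figures of a simplicial polytope. We include a proof.

\begin{lemma} \label{lem:kalai}
We have $(\partial_x + \partial_y) \, \bg(x,y) = T(xy) \, \bg(x,y)$.
\end{lemma}

\begin{proof}
Let $\kappa(\lambda)(E,F) = \lambda^{\rho(E,F)}$.
Equation~(\ref{eq:defg}) says that $\bg(y,x) = \bg(x,y) \, \kappa(y-x)$.
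The operator $\partial_x + \partial_y$ is symmetric in $x$ and $y$ and
annihilates $\kappa(y-x)$. Hence
\[ \Omega(x,y) \ := \ \bigl( (\partial_x + \partial_y) \bg(x,y) \bigr)
   \, \bg(x,y)^{-1} \]
is symmetric in $x$ and $y$.

Every monomial $x^a y^b$ which occurs in an entry of $\bg - \delta$
satisfies $a > b$, and so the same holds for $\bg^{-1} - \delta$. Every
monomial which occurs in $(\partial_x + \partial_y) \bg$ satisfies
$a \ge b$. Thus, $\Omega$ involves only monomials with $a \ge b$ and, by
symmetry, only monomials with $a = b$. It therefore equals the part of
$(\partial_x + \partial_y) \bg$ in which $a = b$. That part arises by
applying $\partial_x$ to the terms $g_l(E,F) x^{l+1} y^l$ with
$\rho(E,F) = 2l+1$, and equals $T(xy)$.
\end{proof}

The \emph{binomial transform} of $P$ is the family of elements
$B_w(b,a)$ of the incidence algebra, for $a, b, w \in \RR$, defined by
\begin{equation} \label{eq:defB}
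\partial_b \, B_w(b,a) \ = \ T(b^2-w) \, B_w(b,a), \qquad
B_w(a,a) \ = \ \delta.
\end{equation}
The diagonal entries of $T$ vanish, so iterated integration of
(\ref{eq:defB}) terminates. It shows that $B_w(b,a)(E,F)$ is a polynomial
in $a, b, w$. This polynomial is homogeneous of degree $\rho(E,F)$ if
$a, b$ have degree one and $w$ has degree two. For $a \le b$ we have
\begin{equation} \label{eq:chain}
B_w(b,a)(E,F) \ = \ \sum \int_{b \ge \xi_1 \ge \cdots \ge \xi_s \ge a}
\ \prod_{j=1}^s T(\xi_j^2 - w)(F_{j-1},F_j) \, d\xi_1 \cdots d\xi_s,
\end{equation}
where the sum ranges over all chains of faces $E = F_0 \subsetneq F_1
\subsetneq \cdots \subsetneq F_s = F$. We write $U(b,a) := B_0(b,a)$ and
note that $U(b,a) \ge 0$ for $a \le b$.

\begin{proposition} \label{prop:B}
For all real numbers $a, b, c, w, \eta$:

\begin{itemize}
\item[{\rm (a)}]
$B_w(c,b) \, B_w(b,a) = B_w(c,a)$,

\item[{\rm (b)}]
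$\bg(b-\eta,b+\eta) = B_{\eta^2}(b,a) \, \bg(a-\eta,a+\eta)$,

\item[{\rm (c)}]
$\bg(b-\eta,b+\eta) = B_{\eta^2}(b,\eta)$. In particular,
$U(b,0)(E,F) = b^{\rho(E,F)} \sigma(E,F)$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (a) holds by uniqueness of the solution of a linear differential
equation. By Lemma~\ref{lem:kalai}, both sides of (b) satisfy the
differential equation in (\ref{eq:defB}) with $w = \eta^2$, and they agree
at $b = a$. Part (c) is the case $a = \eta$, since $\bg(0,y) = \delta$.
\end{proof}

\begin{remark} \label{rem:antiprism} \rm
For the simplex we have $T(X) = C$ and $B_w(b,a)(E,F) =
(b-a)^{\rho(E,F)}$. Part (a) is then the composition of binomial
transforms used in~(\ref{eq:ath}).

For an arbitrary polytope, let $b - \eta = 1$, $b + \eta = t$ and
$a = -b$. Part (b) and Stanley's formula for the inverse of $g$
\cite[Section~8]{Sta92} give
\[ \sum_F g(\varnothing,F;t) \, t^{\rho(F,P)} g((P/F)^\ast, 1/t)
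   \ = \ B_{\eta^2}(b,-b)(\varnothing,P), \]
where the star denotes duality and the last factor is $1$ for $F = P$.
The left-hand side is the $Z$-polynomial of $P$. Ferroni and
Riccardi~\cite{FR25} identified it with the toric $h$-polynomial of the
abstract antiprism of $P$, which for the simplex is the cross-polytope
$\Delta(2^V)$. The right-hand side is a polynomial in $2b = 1+t$ and
$b^2 - \eta^2 = t$, so (\ref{eq:chain}) is a formula for the
$\gamma$-expansion. The feature we need is that the transform depends on
$\eta$ only through $\eta^2$.
\qed
\end{remark}

\section{A variance inequality}
\label{sec:mom}

This section computes the first two moments of the quantity $\rho - 2i$,
weighted by the numbers $g_i$. For $z > 0$ we define
\[ M_j(E,F) \ = \ z^{\rho(E,F)} \sum_i \, (\rho(E,F) - 2i)^j \, g_i(E,F),
   \qquad j = 0, 1, 2, \]
so that $M_0 = U(z,0)$. We also set
\[ K_j(z) \ = \ \int_0^z \xi^j \, U(z,\xi) \, T'(\xi^2) \, U(\xi,0) \,
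   d\xi, \qquad j = 0, 1, \]
and
\begin{equation} \label{eq:defJ}
J \ := \ K_0(z) - \frac{K_1(z)}{z} \ = \ \int_0^z \Bigl( 1 - \frac{\xi}{z}
\Bigr) \, U(z,\xi) \, T'(\xi^2) \, U(\xi,0) \, d\xi.
\end{equation}
The integrand in (\ref{eq:defJ}) is nonnegative, and it vanishes
identically if $P$ is a simplex.

\begin{proposition} \label{prop:moments}
For every $z > 0$,
\begin{eqnarray}
M_1 & = & z M_0 C, \label{eq:first} \\
M_2 - M_1 & = & z^2 M_0 C^2 - 2z^2 J. \label{eq:second}
\end{eqnarray}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:B},
\begin{equation} \label{eq:split}
\bg(z-\eta,z+\eta) \ = \ B_{\eta^2}(z,0) \, B_{\eta^2}(0,\eta).
\end{equation}
We expand both sides to second order in $\eta$. Differentiate
(\ref{eq:chain}) with respect to $w$ at $w = 0$. The derivative falls on
one factor, say with integration variable $\xi$. The factors before and
after it sum and integrate to $U(z,\xi)$ and $U(\xi,0)$, respectively.
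Hence
\[ B_{\eta^2}(z,0) \ = \ M_0 - \eta^2 K_0(z) + O(\eta^4). \]
The entries of $B_{\eta^2}(0,\eta)$ at intervals of rank $r$ are multiples
of $\eta^r$, and $T$ agrees with $C$ on intervals of rank at most two.
Hence
\[ B_{\eta^2}(0,\eta) \ = \ \delta - \eta C + \frac{\eta^2}{2} C^2
   + O(\eta^3). \]
On the left-hand side of (\ref{eq:split}), writing $\mu = r - 2i$, we have
\[ (z-\eta)^{r-i} (z+\eta)^i \ = \ z^r \Bigl( 1 - \mu \, \frac{\eta}{z}
   + \frac{\mu^2 - r}{2} \cdot \frac{\eta^2}{z^2} \Bigr) + O(\eta^3). \]
The coefficients of $\eta$ give (\ref{eq:first}). With $R(E,F) :=
\rho(E,F) M_0(E,F)$, those of $\eta^2$ give
\begin{equation} \label{eq:eta2}
M_2 - R \ = \ z^2 M_0 C^2 - 2z^2 K_0(z).
\end{equation}

By the definitions, $R - M_1 = 2z \, (\partial_y \bg)(z,z)$. To compute
this derivative, use $\bg(z,z+2\eta) = B_{\eta^2}(z+\eta,\eta)$ and shift
every integration variable in (\ref{eq:chain}) by $\eta$. The domain
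becomes $z \ge \xi_1 \ge \cdots \ge \xi_s \ge 0$ and the arguments of $T$
become $\xi_j^2 + 2\eta\xi_j$. Differentiating with respect to $2\eta$ at
zero, as before, we get $(\partial_y \bg)(z,z) = K_1(z)$. Thus $R - M_1 =
2z K_1(z)$. Adding this to (\ref{eq:eta2}) yields (\ref{eq:second}).
\end{proof}

\begin{example} \rm
Let $z = 1$ and evaluate at $(\varnothing,P)$. For the 3-cube, $g(P,t) =
1 + 4t$, so $M_2 - M_1 = 20$, while $M_0 C^2 = 24$. The six square facets
give $J = 6 \int_0^1 2\xi(1-\xi) \, d\xi = 2$. For the octahedron,
$g(P,t) = 1 + 2t$, so $M_2 - M_1 = 16$, while again $M_0 C^2 = 24$. The six
square vertex figures give $J = 6 \int_0^1 2(1-\xi)^2 \, d\xi = 4$.
\qed
\end{example}

For $z = 1$, Equation~(\ref{eq:first}) is the familiar identity
\begin{equation} \label{eq:facets}
\sum_{E \subseteq G \lessdot F} \sigma(E,G) \ = \
\sum_i \, (\rho(E,F) - 2i) \, g_i(E,F) \ \le \ \rho(E,F) \, \sigma(E,F).
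\end{equation}

We now sum over all faces. For an element $\alpha$ of the incidence
algebra and a face $E$, let
\[ \varphi_E(\alpha) \ := \ \sum_{F \supseteq E} \alpha(E,F) \, \fl(F,P),
   \qquad \varphi := \varphi_\varnothing. \]
These functionals are monotone. They satisfy
\begin{equation} \label{eq:phi}
\varphi(\alpha\beta) \ = \ \sum_E \alpha(\varnothing,E) \,
\varphi_E(\beta), \qquad
\varphi(\alpha C) \ = \ \varphi(\alpha) - \alpha(\varnothing,P),
\end{equation}
where the second formula holds because $\varphi_E(C) = \fl(E,P)$ for
$E \ne P$ and $\varphi_P(C) = 0$. For $0 \le r \le n$ we set
\begin{equation} \label{eq:defe}
e_r \ := \ z^r \sum_{\rho(F) = r} \sigma(\varnothing,F) \, \fl(F,P).
\end{equation}
Thus $e_0 = \fl(P)$ and $e_n = z^n g(P,1)$. Moreover, (\ref{eq:flags}) and
(\ref{eq:facets}) imply that
\begin{equation} \label{eq:ratio}
e_{r-1} \ \le \ \frac{r}{z} \, e_r, \qquad 1 \le r \le n.
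\end{equation}

\begin{proposition} \label{prop:variance}
For every polytope $P$ and every $z > 0$,
\[ 2 \varphi(J) \ \le \ \frac{1}{z} \sum_{r=0}^n e_r \, + \, e_n. \]
\end{proposition}

\begin{proof}
Let $S = \varphi(M_0) = e_0 + e_1 + \cdots + e_n$. Since
$(M_0 C)(\varnothing,P) = e_{n-1}$, Proposition~\ref{prop:moments} and
(\ref{eq:phi}) give
\begin{eqnarray*}
\varphi(M_1) & = & z (S - e_n), \\
\varphi(M_2) & = & z (S - e_n) + z^2 (S - e_n - e_{n-1}) - 2z^2 \varphi(J).
\end{eqnarray*}
The entries of $M_2 - 2z M_1 + z^2 M_0$ are the numbers $z^\rho \sum_i
(\rho - 2i - z)^2 g_i$, which are nonnegative by
Theorem~\ref{thm:karu} (a). Applying $\varphi$, we obtain
\[ 0 \ \le \ z (S - e_n) + z^2 (e_n - e_{n-1}) - 2z^2 \varphi(J)
   \ \le \ zS + z^2 e_n - 2z^2 \varphi(J), \]
which is the proposed inequality.
\end{proof}

\section{Polytopes without simplex quotients and the proof of
Theorem~\ref{thm:mainB}}
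\label{sec:mainB}

In this section we assume that no quotient of $P$ is a $k$-dimensional
simplex, where $k \ge 2$. Faces of simplices are simplices, so no quotient
$F/E$ with $\rho(E,F) \ge k+1$ is a simplex. We set
\[ m \ = \ 4k, \qquad z \ = \ 4m^2 \ = \ 64k^2, \]
and bound $\varphi(J)$ from below. The first inequality in the next lemma
holds for every polytope.

\begin{lemma} \label{lem:sigma}
For all faces $E \subseteq F$, with $r = \rho(E,F)$,
\[ \sigma(E,F) \ \ge \ \frac{\fl(E,F)}{r!} \qquad \text{and} \qquad
   \sigma(E,F) \ \ge \ \frac{r}{k} \cdot \frac{\fl(E,F)}{r!}. \]
\end{lemma}

\begin{proof}
The first inequality follows from (\ref{eq:flags}) and (\ref{eq:facets})
by induction on $r$. It implies the second for $r \le k$. Let $r \ge k+1$.
Then $g_1(E,F) \ge 1$ and hence $\sigma(E,F) \ge 2$. Since $g_0(E,F) = 1$,
the sum in (\ref{eq:facets}) is at most
\[ r \sigma(E,F) - 2 (\sigma(E,F) - 1) \ \le \ (r-1) \, \sigma(E,F). \]
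By induction on $r$, it follows that
\[ \sigma(E,F) \ \ge \ \frac{1}{r-1} \sum_{E \subseteq G \lessdot F}
   \frac{r-1}{k} \cdot \frac{\fl(E,G)}{(r-1)!} \ = \
   \frac{r}{k} \cdot \frac{\fl(E,F)}{r!}. \qedhere \]
\end{proof}

\begin{lemma} \label{lem:lower}
If $n \ge m$, then
\[ \varphi(J) \ \ge \ \frac{1}{z} \sum_{r=0}^{n-m} e_r. \]
\end{lemma}

\begin{proof}
Restrict the integral (\ref{eq:defJ}) to $0 \le \xi \le m$. On this
interval, $1 - \xi/z \ge 1/2$ and $U(z,\xi) = U(z,m) \, U(m,\xi)$. Hence
\begin{equation} \label{eq:JK}
J \ \ge \ \frac{1}{2} \, U(z,m) \, K_0(m).
\end{equation}

Consider the expansion (\ref{eq:chain}) of $U(m,0)$. Only chains with odd
rank differences, say $\rho(F_{j-1},F_j) = 2l_j + 1$, contribute to it.
One obtains $K_0(m)$ by multiplying the integrand of each such chain by
$\sum_j l_j / \xi_j^2$. This factor is at least $1/m^2$ unless all $l_j$
vanish. The chains in which all $l_j$ vanish are the maximal ones, and
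their total contribution to $U(m,0)$ is $\exp(mC)$. Therefore,
\begin{equation} \label{eq:KU}
K_0(m) \ \ge \ \frac{1}{m^2} \bigl( U(m,0) - \exp(mC) \bigr).
\end{equation}

Let $E$ be a face with $c := \rho(E,P) \ge m$. By (\ref{eq:flags}),
\[ \varphi_E(\exp(mC)) \ = \ \fl(E,P) \sum_{r=0}^c \frac{m^r}{r!} \ \le \
   2 \, \fl(E,P) \sum_{r=0}^{c-1} \frac{m^r}{r!}, \]
where the inequality holds because $m^c/c! \le m^{c-1}/(c-1)!$. On the
other hand, Proposition~\ref{prop:B} (c), Lemma~\ref{lem:sigma} and
(\ref{eq:flags}) give
\[ \varphi_E(U(m,0)) \ \ge \ \fl(E,P) \sum_{r=0}^c \frac{r}{k} \cdot
   \frac{m^r}{r!} \ = \ 4 \, \fl(E,P) \sum_{r=0}^{c-1} \frac{m^r}{r!}. \]
Thus $\varphi_E(\exp(mC)) \le \varphi_E(U(m,0))/2$, and (\ref{eq:KU})
yields
\[ \varphi_E(K_0(m)) \ \ge \ \frac{1}{2m^2} \, \varphi_E(U(m,0)). \]
For all other faces $E$ we have $\varphi_E(K_0(m)) \ge 0$. By
(\ref{eq:JK}) and (\ref{eq:phi}), we conclude that
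\[ \varphi(J) \ \ge \ \frac{1}{4m^2} \sum_{\rho(E) \le n-m} \
   \sum_{F \supseteq E} U(z,m)(\varnothing,E) \, U(m,0)(E,F) \, \fl(F,P). \]
Keep only the terms with $\rho(F) \le n-m$. For each such $F$, the face
$E$ ranges over all faces of $F$. Since $U(z,m) \, U(m,0) = U(z,0)$, these
terms add up to $e_0 + e_1 + \cdots + e_{n-m}$. As $z = 4m^2$, the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mainB}]
For $n < z$, Lemma~\ref{lem:sigma} gives $\fl(P) \le n! \, g(P,1) \le z^n
g(P,1)$, which suffices. Suppose that $n \ge z$, so that $n \ge 256$.
Proposition~\ref{prop:variance} and Lemma~\ref{lem:lower} imply that
\[ \sum_{r=0}^{n-m} e_r \ \le \ \sum_{j=0}^{m-1} e_{n-j} \, + \, z e_n. \]
The left-hand side is at least $e_0 = \fl(P)$. By (\ref{eq:ratio}), we
have $e_{n-j} \le (n/z)^j e_n$, and hence
\[ \fl(P) \ \le \ (m+z) \, (n/z)^m \, e_n \ \le \ 2n \, \exp(mn/z) \, e_n
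   \ \le \ 2n \, \exp(n/32) \, (64k^2)^n \, g(P,1). \]
Finally, $2n \exp(n/32) \le (70/64)^n$ for all $n \ge 256$.
\end{proof}

\section{Triangulations and the proof of Theorem~\ref{thm:mainA}}
\label{sec:trian}

This section plays Theorem~\ref{thm:mainB} against two upper bounds on
$g(P,1)$, both obtained from Theorem~\ref{thm:karu} (b).

Fix a linear order on the vertices of $P$ and let $v(F)$ be the first
vertex of a nonempty face $F$. The associated \emph{pulling triangulation}
of $P$ has one maximal simplex, with vertices $v(F_0),\dots,v(F_d)$, for
each flag $F_0 \subset F_1 \subset \cdots \subset F_d = P$ such that
$\dim(F_i) = i$ for all $i$ and $v(F_i) \notin F_{i-1}$ for $1 \le i \le d$
\cite[Lemma~1.1]{Sta80}.

\begin{lemma} \label{lem:pull}
Every $d$-polytope $P$ with $N$ vertices, where $d \ge 1$, satisfies
\[ g(P,1) \ \le \ \Bigl( \frac{\ln N}{d} \Bigr)^d \, \fl(P). \]
\end{lemma}

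\begin{proof}
Choose the order uniformly at random. Fix a flag as above and let $N_i$ be
the number of vertices of $F_i$, so that $N_0 = 1$ and $N_d = N$. The event
$v(F_i) \notin F_{i-1}$ has probability $1 - N_{i-1}/N_i$. It depends only
on the order induced on the vertices of $F_i$ and is independent of the
order induced on those of $F_{i-1}$. The flag therefore produces a simplex
with probability
\[ \prod_{i=1}^d \Bigl( 1 - \frac{N_{i-1}}{N_i} \Bigr) \ \le \
   \prod_{i=1}^d \ln \frac{N_i}{N_{i-1}} \ \le \
   \Bigl( \frac{\ln N}{d} \Bigr)^d, \]
by the inequality of arithmetic and geometric means. Hence some pulling
triangulation has at most $(\ln N / d)^d \, \fl(P)$ maximal simplices, and
Theorem~\ref{thm:karu} (b) applies.
\end{proof}

\begin{proposition} \label{prop:large}
Let $k \ge 2$ and suppose that no quotient of the $d$-polytope $P$ is a
$k$-dimensional simplex. Then:

\begin{itemize}
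\item[{\rm (a)}]
$P$ has at least $\exp(d/(72k^2))$ vertices,

\item[{\rm (b)}]
every triangulation of $P$ has at least
\[ \left( \frac{\exp(d/(144k^2))}{70k^2} \right)^{d+1} \]
maximal simplices.
\end{itemize}
\end{proposition}

\begin{proof}
Let $N$ be the number of vertices of $P$. For $d < 70k^2$, part (a)
follows from $N \ge d+1$. Let $d \ge 70k^2$, so that $d \ge 280$.
Theorem~\ref{thm:mainB} and Lemma~\ref{lem:pull} give $(\ln N/d)^d \ge
(70k^2)^{-(d+1)}$. Since $(70k^2)^{1/d} \le d^{1/d} \le 280^{1/280} <
72/70$, we get $\ln N \ge d/(72k^2)$.

The hypothesis on $P$ is inherited by all its quotients. For $d \ge 1$,
the number $\fl(P)$ is the sum of the numbers of flags of the vertex
figures of $P$. Part (a) and induction on $d$ therefore yield
\[ \fl(P) \ \ge \ \prod_{j=0}^d \exp \Bigl( \frac{j}{72k^2} \Bigr) \ = \
   \exp \Bigl( \frac{d(d+1)}{144k^2} \Bigr). \]
Part (b) follows from this bound, Theorem~\ref{thm:mainB} and
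Theorem~\ref{thm:karu} (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mainA}]
Suppose that no quotient of $P$ is a $k$-dimensional simplex. The quotients
of a dual polytope $P^\ast$ are the duals of the quotients of $P$, so
$P^\ast$ has the same property. Proposition~\ref{prop:large} (a), applied
to $P$ and $P^\ast$, rules out condition (a).

Under condition (b), the cone over $P \times \{1\}$ in $\RR^n$ is generated
by integer vectors in $[-M,M]^n$. Under condition (c), the same holds for
its dual cone. Thus, in either case, there is a pointed $n$-dimensional
cone whose extreme rays are spanned by such vectors and whose cross-section
$Q$ is combinatorially isomorphic to $P$ or $P^\ast$. Take a pulling
triangulation of $Q$. To each of its maximal simplices, associate the convex
hull of the origin and the $n$ corresponding integer vectors. These convex
hulls have disjoint interiors, have volume at least $1/n!$ each and lie in
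$[-M,M]^n$. Their number is therefore at most $n! \, (2M)^n \le (2nM)^n$.
Proposition~\ref{prop:large} (b), applied to $Q$, gives
\[ \exp(d/(144k^2)) \ \le \ 140 k^2 \, nM. \]
The assumption $d > 144 k^2 \ln(n^2 M)$ forces $n \ge 2$, and hence $n >
144k^2$. The right-hand side above is then at most $n^2 M$, which
contradicts that assumption.
\end{proof}

The size of $P$ enters the proof only through upper bounds on $g(P,1)$.
By Theorem~\ref{thm:mainB}, an affirmative answer to the following question
would prove Conjecture~\ref{conj:perles} in full.

\begin{question}
Does the infimum of $(\fl(P)/g(P,1))^{1/d}$ over all $d$-polytopes $P$ tend
to infinity with $d$?
\end{question}

For simplicial polytopes the ratio $\fl(P)/g(P,1)$ is at least $d!$, by
(\ref{eq:facets}). Lemma~\ref{lem:pull} gives an affirmative answer for
polytopes with $\exp(o(d))$ vertices. We have not been able to answer the
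question in general.

\end{document}
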